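\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BN}{\mathbb N}
\newcommand{\BP}{\mathbb P}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}\newcommand{\CM}{\mathcal M}\newcommand{\CO}{\mathcal O}
\newcommand{\IC}{\mathcal{IC}}\newcommand{\fM}{\mathfrak M}\newcommand{\fu}{\mathfrak u}
\newcommand{\oM}{\overset{\circ}{\mathcal M}{}}
\newcommand{\bC}{\mathbf C}\newcommand{\bD}{\mathbf D}\newcommand{\bX}{\mathbf X}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\Fib}{\mathsf{Fib}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
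\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}

\title[IC stalks of Uhlenbeck flag spaces]{A short computation of the IC stalks of Uhlenbeck flag spaces for $\hsl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Finkelberg, Gaitsgory and Kuznetsov for the stalks of the Intersection Cohomology sheaf of the Uhlenbeck flag space of $\hsl_n$. One elementary lemma on graded submodules of a free $\BC[[z,y]]$-module paves all the fibers of the resolution by parabolic sheaves. The resolution itself is obtained from a product formula for theta divisors. The stalks are then found by dividing one infinite product by another.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $n\ge2$. Based maps from $\BP^1$ to the Kashiwara flag scheme of $\hsl_n$ are the same as framed parabolic vector bundles on $\BP^1\times\BP^1$. In \cite{FGK}, M.~Finkelberg, D.~Gaitsgory and A.~Kuznetsov embedded the space of such bundles of degree $\alpha$ into an affine variety $\fM^\alpha$, the {\em Uhlenbeck flag space}. A point of $\fM^\alpha$ is a bundle of degree at most $\alpha$ together with a colored zero-cycle on $\BA^2$.

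Their main theorem, in \cite[\S6]{FGK}, describes the stalks of $\IC(\fM^\alpha)$. A point of the cycle on the parabolic line contributes a $q$-analogue of the Kostant partition function of $\hsl_n$. A point off this line contributes a partition function with $n-1$ generators in each degree. We reprove this theorem for all $n$ and $\alpha$ and at all points of $\fM^\alpha$; see Theorem~\ref{main}.

\subsection{}
The original proof applies the Decomposition Theorem to a resolution $\varpi:\CM^\alpha\to\fM^\alpha$ by torsion free parabolic sheaves. It imports three results about the fibers:
the cell decomposition of \cite{FK}, organized by the isomorphism classes of nilpotent representations of a cyclic quiver; the irreducibility and the dimension of the punctual Quot scheme \cite{Ba,EL}; and Nakajima's computation of the Betti numbers of Gieseker spaces, see \cite{NY}. The construction of $\varpi$ and the proofs of its basic properties use Clifford modules, Beilinson--Drinfeld ind-schemes, inductive limits of Quot schemes, and Hecke correspondences.

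A much longer argument, valid for all simple groups, is given in \cite{BFG}. The Betti numbers involved can also be found by torus localization, starting from the characters of the tangent spaces at the fixed points \cite{CDM}.

\subsection{}
We keep the resolution and the Decomposition Theorem, and simplify the rest in two ways.

First, the three results about fibers are replaced by Lemma~\ref{cells}. It builds a submodule one generator at a time, by solving one linear equation at each step. The isomorphism class of the quotient plays no role, and the points on and off the parabolic line are covered by the same statement.

Second, we describe a based map by its Taylor series at infinity and its theta divisors. These data make sense for every torsion free sheaf, so they define $\varpi$ directly. The series remembers the saturation, and the divisors remember the defect. Properness of $\varpi$ and finite type of $\fM^\alpha$ then follow from the graded Nakayama lemma, and connectedness of $\CM^\alpha$ is not needed.

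\subsection{}
The Betti numbers in Lemma~\ref{cells} are known, and its proof has several ancestors. For ideals, the cells go back to Brian\c con and Iarrobino \cite{Br,I}. The proof in \cite[3.2]{FK} also intersects a subsheaf with smaller and smaller lattices. Over finite fields, a filtration method due to Lustig was developed by Lynch and by Chan and Lynch \cite{Ly,CL}, and gives the corresponding products for the numbers of points. The second formula of Lemma~\ref{product} appears in \cite[\S3]{FGK}, where it is attributed to Nakajima. The use of the finite maps $\nu$ in \S\ref{stalks} follows \cite{Ba,FGK}.

\subsection{}
From \cite{FGK} we take only definitions. We use without proof the standard description of the Kashiwara flag scheme (\ref{based}), the ADHM description of $\CM^\alpha$ (Theorem~\ref{adhm}), and the theory of perverse sheaves \cite{BBD}. In \S\ref{sheaves} we compute the cohomology of the varieties of subsheaves with a given defect. In \S\ref{uhlenbeck} we recall the definition of $\fM^\alpha$ and choose coordinates on it. In \S\ref{resolution} we show that $\varpi$ is a resolution, and in \S\ref{stalks} we state and prove the theorem. The action of $\hsl_n$ constructed in \cite[\S7]{FGK} is a separate result, which we do not discuss.

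\section{Parabolic sheaves on $\BA^2$}\label{sheaves}

\subsection{}
We work over $\BC$. Put $I=\BZ/n\BZ$ and $\delta=\sum_{i\in I}i\in\BN[I]$. For $\alpha=\sum a_ii\in\BN[I]$ put $|\alpha|=\sum a_i$. Let $\bC,\bX$ be projective lines with coordinates $z,t$. In $\bC\times\bX$ consider the line $\bD_0=\{t=0\}$ and the complement $\bD_\infty$ of $\BA^2$. We write $\BA^1$ for $\bD_0\cap\BA^2$. Let $V$ be a vector space with a basis $v_1,\dots,v_n$.

A {\em parabolic sheaf} $\CF$ of degree $\alpha$ is an increasing chain $(\CF_k)_{k\in\BZ}$ of rank $n$ torsion free sheaves on $\bC\times\bX$, locally free along $\bD_\infty$, with
$$\CF_{k+n}=\CF_k(\bD_0),\qquad c_1(\CF_k)=k[\bD_0],\qquad c_2(\CF_k)=a_k,$$
together with a framing $\CF_0|_{\bD_\infty}\simeq V\otimes\CO$. On the line $z=\infty$ the chain must be {\em standard}: for $0\le k\le n$, the restriction of $\CF_{-k}$ consists of the sections of $V\otimes\CO_\bX$ whose value at $t=0$ lies in $\langle v_{k+1},\dots,v_n\rangle$.

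Let $\CM^\alpha$ be the fine moduli space of parabolic sheaves. Let $\oM^\alpha$ be the open subset of {\em parabolic bundles}, for which all $\CF_k$ are locally free. The torus $T$ rescaling $z,t,v_1,\dots,v_n$ acts on $\CM^\alpha$.

\subsection{Quiver description}
For $k\in I$ let $W_k=\BC^{a_k}$. Let $\Lambda$ be the scheme of collections $A_k\in\End W_k$, $B_k\in\Hom(W_k,W_{k+1})$, $\imath_k\in W_k$, $\jmath_k\in W_k^*$ satisfying
\begin{equation}\label{chainsaw}
A_{k+1}B_k-B_kA_k+\imath_{k+1}\jmath_k=0 .
\end{equation}
Let $\Lambda^s\subset\Lambda$ be the open subset where the vectors $\imath_k$ generate $\bigoplus W_k$ under $A$ and $B$. Put $G=\prod GL(W_k)$.

\begin{theorem}[{\cite[2.2--2.6]{FR}}]\label{adhm}
The group $G$ acts freely on $\Lambda^s$, and $\CM^\alpha\simeq\Lambda^s/G$. The natural morphism $\CM^\alpha\to\Spec\BC[\Lambda]^G$ is projective.
\end{theorem}

This is the ADHM construction \cite[Ch.~2]{N}, applied equivariantly on the cover $t=y^n$ as in \cite{Bi}. Multiplying all the matrices by a scalar $c$ corresponds to the dilation of the $(z,y)$-plane. Thus it is the action of a one-parameter subgroup of $T$, independent of $\alpha$, which acts on $\BA^2$ by $(z,t)\mapsto(cz,c^nt)$; cf. \cite[2.4]{FR}. We grade algebras of functions by this subgroup. We call a graded algebra {\em conical} if it is finitely generated, vanishes in negative degrees, and is finite dimensional in degree zero.

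\begin{corollary}\label{smooth}
$\CM^\alpha$ is smooth of pure dimension $2|\alpha|$. The algebra $R=\Gamma(\CM^\alpha,\CO)$ is conical, and $\CM^\alpha\to\Spec R$ is proper and surjective.
\end{corollary}

{\sl Proof:} A collection $\psi_k\in\Hom(W_{k+1},W_k)$ orthogonal to the image of the differential of \eqref{chainsaw} commutes with $A,B$ and kills the $\imath_k$. So it vanishes at a point of $\Lambda^s$. Hence $\Lambda^s$ is smooth of dimension $\sum(a_k^2+2a_k)=\dim G+2|\alpha|$.

By projectivity, $R$ is a finite graded module over $\BC[\Lambda]^G$. So its graded pieces are finite dimensional and its degrees are bounded below. As $R$ is reduced, no negative degrees occur. The map to $\Spec R$ is proper and dominant. \qed

\subsection{Saturation and defect}
A {\em colored cycle} is a finite sum $Z=\sum_{s\in\BA^2}Z_s\cdot s$ with $Z_s=\sum_kZ_{s,k}k\in\BN[I]$, such that $Z_s\in\BN\delta$ for $s\notin\BA^1$. Put $\deg Z=\sum Z_s$.

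For $\CF\in\CM^\alpha$ the double duals $\CE_k=\CF_k^{\vee\vee}$ form a parabolic bundle $\CE$, the {\em saturation} of $\CF$. The {\em defect} of $\CF$ is the colored cycle $Z$ for which $Z_{s,k}$ is the length of $\CE_k/\CF_k$ at $s$. If $\CE$ has degree $\gamma$, then $\alpha=\gamma+\deg Z$. Let $\Fib(\CE,Z)$ be the projective variety of all periodic subchains of $\CE$ with quotients of these lengths. It maps bijectively onto the set of points of $\CM^\alpha$ with saturation $\CE$ and defect $Z$.

\subsection{Cells}
Fix $m\ge1$, and grade $\BC[[z,y]]$ by $\BZ/m\BZ$ so that $\deg z=0$ and $\deg y=1$. Let $L$ be a free module with a homogeneous basis $e_1,\dots,e_n$. Continue this sequence by $e_{j+n}=ye_j$, so that $L=\prod_{j\ge1}\BC[[z]]e_j$. Let $g_j$ be the degree of $e_j$, and put
$$\theta_j=\sum_{i\le j,\ i\equiv j\,(\mathrm{mod}\ n)}[g_i]\ \in\BN[\BZ/m\BZ],\qquad
\rho_j=\#\{i<j:\ g_i=g_j\}.$$

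\begin{lemma}\label{cells}
The variety of graded submodules $M\subset L$ such that $L/M$ has graded dimension $\beta$ has no odd cohomology. Its Betti number $b_{2r}$ is the number of sequences $(k_j)_{j\ge1}$ of nonnegative integers with $\sum k_j\theta_j=\beta$ and $\sum k_j\rho_j=r$.
\end{lemma}

{\sl Proof:} Put $L_j=\prod_{i\ge j}\BC[[z]]e_i$, so that $yL_j=L_{j+n}$. The image of $M\cap L_j$ in $L_j/L_{j+1}$ is generated by $z^{d_j}e_j$ for some $d_j\ge0$, and almost all $d_j$ vanish. Since $yM\subset M$, we have $k_j:=d_j-d_{j+n}\ge0$. The graded dimension of $L/M$ is $\sum d_j[g_j]=\sum k_j\theta_j$.

Fix any finitely supported sequence $(k_j)$, and hence $(d_j)$. Let $X_j$ be the variety of graded submodules of $L_j$ with the invariants $d_i$, $i\ge j$. It is a point for $j\gg0$. Consider the map $X_j\to X_{j+1}$ given by intersection with $L_{j+1}$. A point over $M'\in X_{j+1}$ has the form
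$$M'+\BC[[z]](z^{d_j}e_j+v)$$
for a unique $v\in(L_{j+1}/M')_{g_j}$. This space is a submodule if and only if
\begin{equation}\label{linear}
yv=-z^{d_j}e_{j+n}\qquad\text{in }L_{j+1}/M'.
\end{equation}
The image of $y$ on $L_{j+1}/M'$ is $L_{j+n+1}/(M'\cap L_{j+n+1})$. It contains the right hand side of \eqref{linear}, because $M'$ meets $z^{d_{j+n}}e_{j+n}+L_{j+n+1}$ and $d_j\ge d_{j+n}$. So the solutions form an affine space. Its dimension is that of the source minus that of the image, namely
$$\sum_{i>j,\ g_i=g_j}(d_i-d_{i+n})=\sum_{i>j,\ g_i=g_j}k_i .$$
The ranks do not depend on $M'$, so $X_j\to X_{j+1}$ is an affine bundle. Summing over $j$, we see that $H_c^\bullet(X_1)$ is one-dimensional and sits in degree $2\sum k_i\rho_i$.

The functions $d_1+\dots+d_j=\dim L/(M+L_{j+1})$ are upper semicontinuous. Hence the pieces $X_1$, ordered lexicographically by $(d_j)$, are the successive differences of a filtration by closed subsets. The resulting long exact sequences split by parity. \qed

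\subsection{Generating function}
For a graded vector space $H$ with no odd part, put $P(H)=\sum_r\dim H^{-2r}q^r$. Thus $q$ records the shift $[2]$. We use formal sums $\sum_Zc_Z(q)x^Z$ over all colored cycles. A colored cycle has finitely many decompositions into a sum, so these formal sums form a ring, and the infinite products below make sense.

Let $\Sigma$ be the multiset of {\em segments} $i+(i+1)+\dots+(i+\ell-1)\in\BN[I]$, indexed by $i\in I$ and $\ell\ge1$.

\begin{proposition}\label{fibers}
Let $\CE\in\oM^\gamma$. The varieties $\Fib(\CE,Z)$ have no odd cohomology, and the series
$$\mathsf K_\CE:=\sum_ZP\big(H^\bullet(\Fib(\CE,Z))[2|\gamma+\deg Z|]\big)\,x^Z$$
is equal to
$$q^{|\gamma|}\prod_{s\in\BA^1}\prod_{\theta\in\Sigma}\frac1{1-qx^{\theta\cdot s}}\
\prod_{s\in\BA^2-\BA^1}\prod_{d\ge1}\prod_{k=1}^n\frac1{1-q^kx^{d\delta\cdot s}}.$$
\end{proposition}

{\sl Proof:} $\Fib(\CE,Z)$ is a product of local factors, one for each point $s$. Center the coordinates $z,t$ at $s$. Below we write an index $j$ as $(d-1)n+a$ with $1\le a\le n$.

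Let $s\notin\BA^1$. Near $s$ all members of a chain coincide. So Lemma~\ref{cells} applies to the completed stalk $L$ of $\CE_0$, with $m=1$ and $y=t$. The index $j$ has colored weight $\theta_j=d\delta$, and $\rho_j=j-1=|\theta_j|-k$ with $k=n+1-a$.

Let $s\in\BA^1$. Let $L$ be the direct sum over $k\in I$ of the completed stalks of $\CE_k$, where $\CE_{k+n}$ is identified with $\CE_k$ by multiplication by $t$. The inclusions $\CE_k\subset\CE_{k+1}$ define an injective operator $y$ of degree $1$ with $y^n=t$. Periodic subchains become graded $\BC[[z,y]]$-submodules. Each $\CE_{k+1}/\CE_k$ is a subsheaf of the vector bundle $\CE_{k+n}/\CE_k$ on $\bD_0$, and has rank one by the condition on $c_1$. So $L/yL$ is free of rank one over $\BC[[z]]$ in each degree, and $L$ has a basis $e_1,\dots,e_n$ with $\deg e_a=a$. Now Lemma~\ref{cells} applies with $m=n$. The weight $\theta_j$ is the segment of length $d$ starting at $a$, and $\rho_j=d-1=|\theta_j|-1$.

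In both cases, after the shift, the index $j$ contributes $(1-q^{|\theta_j|-\rho_j}x^{\theta_j\cdot s})^{-1}$. \qed

\medskip
Write a colored cycle as
\begin{equation}\label{cycle}
Z=\sum_{l=1}^p\beta_l\cdot c_l+\sum_{l=1}^rd_l\delta\cdot s_l,
\end{equation}
with nonzero coefficients and distinct points $c_l\in\BA^1$, $s_l\in\BA^2-\BA^1$. The {\em type} $\tau$ of $(\CE,Z)$ consists of $\gamma$ and the two multisets $\{\beta_l\}$, $\{d_l\}$. In the above product each of the $p+r$ points contributes at least one factor $q$. A point $s_l$ contributes exactly one only through the term with $d=d_l$, $k=1$. This proves

\begin{corollary}\label{top}
Let $\alpha=\gamma+\deg Z$. The variety $\Fib(\CE,Z)$ is nonempty, of dimension at most $|\alpha|-|\gamma|-p-r$. If $p=0$, then equality holds, and the top cohomology is one-dimensional. \qed
\end{corollary}

\section{Based maps and the Uhlenbeck flag space}\label{uhlenbeck}

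\subsection{Theta divisors}
Consider a flat family of coherent sheaves on projective lines over a smooth base, and suppose that its general member has no cohomology. Locally on the base, the derived direct image is represented by a square matrix, compatibly with base change. So $R^0=0$, the sheaf $R^1$ is torsion, and the codimension one cycle of $R^1$ is cut out by the determinant. This cycle is the {\em theta divisor}. We apply the construction to the restrictions of a torsion free sheaf to a linear system of lines. They form a flat family, since the equation of a line is not a zero divisor.

Let $\CF\in\CM^\alpha$. For $-n<k\le0$ let $\CF_k^\flat\subset\CF_k$ consist of the sections whose value along $t=\infty$ lies in $\langle v_1,\dots,v_{-k}\rangle$. Its restriction to the line $z=\infty$ is $\CO(-1)^n$. So its theta divisor for the lines $z=\mathrm{const}$ is cut out by a monic polynomial $Q_k(z)$. We regard $k$ as an element of $I$.

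The framing extends $\CF_0|_{\BA^2}$ to a sheaf $\CF_0'$ on $\BP^2$, trivial on the line at infinity \cite{A}. The theta divisor of $\CF_0'(-1)$ for the lines $\xi z+\eta t=w$ is the curve of jumping lines. It is cut out by a form $\Theta(w,\xi,\eta)$, monic in $w$.

By Riemann--Roch, $\deg Q_k=a_k$ and $\deg\Theta=a_0$. By base change, the coefficients of $Q_k$ and $\Theta$ are regular functions on $\CM^\alpha$.

\begin{lemma}\label{product}
If $\CF$ has saturation $\CE$ and defect $Z$, then
$$Q_k(\CF)=Q_k(\CE)\prod_s\big(z-z(s)\big)^{Z_{s,k}},\qquad
\Theta(\CF)=\Theta(\CE)\prod_s\big(w-\xi z(s)-\eta t(s)\big)^{Z_{s,0}}.$$
\end{lemma}

{\sl Proof:} We have an exact sequence $0\to R^0(\CE_k/\CF_k)\to R^1\CF_k^\flat\to R^1\CE_k^\flat\to0$ of direct images on $\bC$, and a similar one on the dual projective plane. Filter $\CE_k/\CF_k$ by skyscrapers. The skyscraper at $s$ contributes to $R^0$ the divisor of the lines through $s$. \qed

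\subsection{Based maps}\label{based}
The Kashiwara flag scheme $\CB\subset\prod_{k\in I}\BP(V_{\omega_k}^*)$ of $\hsl_n$, see \cite{K}, classifies periodic chains $(\CF_k)$ of rank $n$ vector bundles on $\bX$, with $\deg\CF_k=k$, trivialized in the formal neighbourhood of $t=\infty$. We number the fundamental representations $V_{\omega_k}$ so that the $k$-th factor corresponds to the determinant line bundle of $\CF_k$. The highest vector $v_{\omega_k}$ is the Pl\"ucker coordinate which tests transversality to the standard lattice at $t=\infty$. In other words, its divisor is the theta divisor of $\CF_k^\flat$. The base point of $\CB$ is the standard chain.

For $\CF\in\CM^\alpha$, the framing extends uniquely to the formal neighbourhood of the line $t=\infty$, compatibly with the framing on $z=\infty$. Indeed, at each order the obstruction and the ambiguity lie in $H^1$ and $H^0$ of $\End V\otimes\CO_\bC(-1)$, and both vanish. Restriction to the lines $z=\mathrm{const}$ now gives a map $\phi_\CF$ from a neighbourhood of $\infty\in\bC$ to $\CB$, sending $\infty$ to the base point. All this works in families.

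If $\CF$ is a bundle, $\phi_\CF$ is defined on the whole of $\bC$, and $\CF$ is the pullback of the universal chain. This identifies $\oM^\alpha$ with the space of based maps of degree $\alpha$. Such a map is given by polynomials $\sigma_k(z)$ with values in $V_{\omega_k}^*$, normalized so that $\langle\sigma_k,v_{\omega_k}\rangle$ is monic. Thus $\langle\sigma_k,v_{\omega_k}\rangle=Q_k$.

\subsection{Uhlenbeck flag space}
The space $\fM^\alpha$ is the closure of $\oM^\alpha$ in the infinite dimensional affine space whose coordinates are the coefficients of the $\sigma_k$ and of $\Theta$. Equivalently, it is the spectrum of the algebra of functions on $\oM^\alpha$ generated by these coefficients.

This is the definition of \cite[\S4]{FGK}. There the $\sigma_k$ form a point of the space $\mathbf M^\alpha$ of based quasimaps. The form $\Theta$ is recorded there by its restrictions to all pencils of parallel lines, which give a point of a space $\mathcal P^{a_0}$. These restrictions depend linearly on $\Theta$ and determine it, so the closure is the same.

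\subsection{Coordinates}
Expand $u_k=\sigma_k/Q_k$ as a power series in $z^{-1}$. Since $Q_k$ is monic, the coefficients of $(u,Q,\Theta)$ generate the same algebra as those of $(\sigma,\Theta)$. But $u=(u_k)$ is just the Taylor series of $\phi_\CF$ at $\infty$, in the chart where all $v_{\omega_k}\ne0$. So it is defined for every $\CF\in\CM^\alpha$, and its coefficients are regular functions on $\CM^\alpha$.

Let $R'\subset R$ be the subalgebra generated by the coefficients of $(u,Q,\Theta)$. In weight bases of the $V_{\omega_k}$ these are eigenfunctions of $T$, so $R'$ is graded. We obtain a morphism
$$\varpi=(u,Q,\Theta):\ \CM^\alpha\to\Spec R'.$$

\begin{lemma}\label{separate}
Two points of $\CM^\alpha$ have the same image under $\varpi$ if and only if they have the same saturation and the same defect.
\end{lemma}

{\sl Proof:} A sheaf $\CF$ agrees with its saturation $\CE$ near $\bD_\infty$, so $u(\CF)=u(\CE)$. By Lemma~\ref{product}, $(\CE,Z)$ therefore determines $\varpi(\CF)$. Conversely, a map from $\bC$ to $\CB$ is determined by its Taylor series, so $u$ determines $\CE$. Then $\Theta(\CF)/\Theta(\CE)$ determines $Z$ off $\BA^1$, and after that the ratios $Q_k(\CF)/Q_k(\CE)$ determine $Z$ on $\BA^1$. \qed

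\section{The resolution $\varpi$}\label{resolution}

\subsection{}
We recall a classical argument of Hilbert.

\begin{lemma}\label{hilbert}
Let $S'$ be a graded subalgebra of a conical algebra $S$. Suppose that $\Spec S\to\Spec S'$ has finite fibers on $\BC$-points. Then $S$ is a finite $S'$-module, and $S'$ is conical.
\end{lemma}

{\sl Proof:} The algebra $S'/S'_{>0}$ is finite dimensional. So the finitely generated algebra $S/S'_{>0}S$ has finitely many $\BC$-points, and is finite dimensional too. By induction on the degree, homogeneous lifts of a basis of it generate $S$ over $S'$. Then $S'$ is finitely generated by the Artin--Tate lemma. \qed

\begin{proposition}\label{proper}
We have $\Spec R'=\fM^\alpha$, and this is a variety of pure dimension $2|\alpha|$. The map $\varpi$ is proper. The points of $\fM^\alpha$ are the pairs $(\CE,Z)$ with $\CE\in\oM^\gamma$ and $\gamma+\deg Z=\alpha$, and the fiber of $\varpi$ over $(\CE,Z)$ is homeomorphic to $\Fib(\CE,Z)$. The points of type $\tau$ form a constructible set $\fM_\tau$ of pure dimension $2|\gamma|+p+2r$.
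\end{proposition}

{\sl Proof:} By Lemma~\ref{separate}, each nonempty fiber of $\varpi$ is the bijective image of a projective variety $\Fib(\CE,Z)$. Hence its image in the affine variety $\Spec R$ is finite. By Corollary~\ref{smooth} and Lemma~\ref{hilbert}, $R'$ is conical and $R$ is finite over $R'$. So $\varpi$ is proper and surjective. All pairs $(\CE,Z)$ occur, by Corollary~\ref{top}.

By Lemmas~\ref{product} and~\ref{separate}, the set $\fM_\tau$ is the image of an open subset of $\oM^\gamma\times(\BA^1)^p\times(\BA^2)^r$ under a morphism with finite fibers. This gives its dimension. Corollary~\ref{top} now yields
$$\dim\varpi^{-1}(\fM_\tau)\le|\alpha|+|\gamma|+r.$$
If $Z\ne0$, this is less than $2|\alpha|$, because $|\alpha|-|\gamma|\ge p+nr>r$. There are finitely many types, so $\oM^\alpha$ is dense in $\CM^\alpha$. Therefore $R'$ embeds into the algebra of functions on $\oM^\alpha$, that is, $\Spec R'=\fM^\alpha$. Finally, $\varpi$ is bijective over the dense open subset where $Z=0$, so $\fM^\alpha$ has pure dimension $2|\alpha|$. \qed

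\medskip
Since $\oM^\alpha$ is dense, $\varpi$ is the morphism $\varpi_\alpha$ of \cite{FGK}. The sets $\fM_\tau$ are the strata $\fM^\alpha_{\gamma,\Gamma,\mathfrak P}$ of that paper, with $\Gamma=\{\beta_l\}$ and $\mathfrak P=\{d_l\}$.

\subsection{Adding a defect}\label{adding}
Let $\lambda$ be a partition with $r$ parts, of which $m_d$ are equal to $d$. Put $S_\lambda=\prod_d\Sym^{m_d}(\BA^2)$. A point of $\bigsqcup_\lambda S_\lambda$ is a finite multiset of pairs $(d_l,s_l)$ with $d_l\ge1$ and $s_l\in\BA^2$. For $\alpha=\alpha'+|\lambda|\delta$ define
$$\nu:\ \fM^{\alpha'}\times S_\lambda\to\fM^\alpha,\qquad
\big((\CE,Z),\{(d_l,s_l)\}\big)\mapsto\Big(\CE,\ Z+\sum d_l\delta\cdot s_l\Big).$$
This map preserves $u$, and multiplies $Q_k$ and $\Theta$ by the polynomials of Lemma~\ref{product}. So it is a morphism. It commutes with dilations and has finite fibers, so it is finite by Lemma~\ref{hilbert}.

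Let $\tau$ be the type $(\alpha',\emptyset,\lambda)$. The dense open subset where $Z=0$ and the $s_l$ are distinct points off $\BA^1$ is mapped bijectively onto $\fM_\tau$. Hence $\nu$ is birational onto $\overline\fM_\tau$. The variety $S_\lambda$ is a quotient of $\BA^{2r}$ by a finite group, so $\IC(S_\lambda)=\BC[2r]$. Consequently,
\begin{equation}\label{closure}
\IC(\overline\fM_\tau)=\nu_*\big(\IC(\fM^{\alpha'})\boxtimes\BC[2r]\big).
\end{equation}
Here $\IC$ of an equidimensional variety means the sum over its components.

\section{$\IC$ stalks}\label{stalks}

\subsection{Symmetric algebras}
Let $\hn_+\subset\hsl_n$ be the sum of the positive root spaces, graded by $\BN[I]$. Let
$\fu=\bigoplus_{d\ge1}\bigoplus_{k=2}^n\fu^k_d$
be the bigraded space with all $\fu_d^k$ one-dimensional; it is denoted by $\fu(\hsl_n)$ in \cite{FGK}. The symmetric algebras $\Sym(\hn_+)$ and $\Sym(\fu)$ inherit these gradings.

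\begin{theorem}[Finkelberg--Gaitsgory--Kuznetsov]\label{main}
Let $(\CE,Z)\in\fM^\alpha$, where $\CE$ has degree $\gamma$ and $Z$ is written as in \eqref{cycle}. The stalk of $\IC(\fM^\alpha)$ at $(\CE,Z)$ is isomorphic to
$$\bigotimes_{l=1}^p\Big(\bigoplus_{m\in\BN}\Sym^m(\hn_+)_{\beta_l}[2m]\Big)\otimes
\bigotimes_{l=1}^r\Big(\bigoplus_{m\in\BN}\Sym(\fu)^m_{d_l}[2m]\Big)[2|\gamma|].$$
\end{theorem}

\subsection{Decomposition}
Put $\CK=\varpi_*\BC[2|\alpha|]$, the derived direct image. Its stalk at $(\CE,Z)$ is $H^\bullet(\Fib(\CE,Z))[2|\alpha|]$. The following is the usual argument for semismall maps \cite{BM}.

\begin{lemma}\label{decomposition}
$\CK\simeq\bigoplus\IC(\overline\fM_\tau)$, the sum over all types $\tau$ with $p=0$.
\end{lemma}

{\sl Proof:} Let $Y\subset\fM^\alpha$ be irreducible and closed, and let $\tau$ be the type of its general point. By Corollary~\ref{top} and Proposition~\ref{proper}, the stalk of $\CK$ at this point lives in degrees at most
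$$-2|\gamma|-2p-2r=-\dim\fM_\tau-p\le-\dim Y.$$
Since $\CK$ is self-dual, it is perverse. By the Decomposition Theorem \cite[6.2.5]{BBD}, it is then a direct sum of sheaves $\IC(Y,\mathcal L_Y)$. The local system $\mathcal L_Y$ is the restriction of $\mathcal H^{-\dim Y}(\CK)$ to a dense open subset of $Y$.

By the inequality above, $\mathcal L_Y=0$ unless $p=0$ and $Y$ is a component of $\overline\fM_\tau$. In that case $\mathcal L_Y$ is formed by the top cohomology of the fibers, which is one-dimensional by Corollary~\ref{top}. The fundamental class of the unique top-dimensional component of the fiber trivializes it. \qed

\subsection{Proof of Theorem~\ref{main}}
The sheaf $\IC(\fM^\alpha)$ is a summand of $\CK$, so its stalks have no odd cohomology. It remains to find their Poincar\'e polynomials. Fix $\CE\in\oM^\gamma$, and put
$$\mathsf I_\CE=\sum_ZP\big(\IC(\fM^{\gamma+\deg Z})_{(\CE,Z)}\big)\,x^Z.$$
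By Lemma~\ref{decomposition} and \eqref{closure}, the stalk of $\CK$ at $(\CE,Z)$ is the direct sum of the stalks $\IC_{(\CE,Z')}[2r]$ over all ways of writing $Z=Z'+\sum_{l=1}^rd_l\delta\cdot s_l$. Here $\{(d_l,s_l)\}$ is any finite multiset, as in~\ref{adding}. This says that
$$\mathsf K_\CE=\mathsf I_\CE\cdot\prod_{s\in\BA^2}\prod_{d\ge1}\frac1{1-qx^{d\delta\cdot s}}.$$
Divide the product of Proposition~\ref{fibers} by the last product. At a point off $\BA^1$ this removes the factors with $k=1$. At a point of $\BA^1$ it removes one of the $n$ segments equal to $d\delta$, for each $d$. What remains of $\Sigma$ is each positive real root once and each $d\delta$ with multiplicity $n-1$. This is the multiset $\Delta_+$ of weights of $\hn_+$. Therefore
$$\mathsf I_\CE=q^{|\gamma|}\prod_{s\in\BA^1}\prod_{\theta\in\Delta_+}\frac1{1-qx^{\theta\cdot s}}\
\prod_{s\in\BA^2-\BA^1}\prod_{d\ge1}\prod_{k=2}^n\frac1{1-q^kx^{d\delta\cdot s}}.$$
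The local factors are the graded characters of $\Sym(\hn_+)$ and $\Sym(\fu)$. Taking the coefficient of $x^Z$ proves the theorem. \qed

\end{document}
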